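# Open/Closed Sullivan Actions for Arbitrary Branes and String Topology with Finite Fundamental Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Kaufmann's open/closed Sullivan PROP acts on the Hochschild and bar complexes of every dg symmetric Frobenius algebra, with arbitrary finite dimensional modules as branes. No Euler condition, commutativity or Frobenius structure on the branes is needed. This gives chain level operations on rational models for the loop and path spaces of any closed oriented manifold with finite fundamental group. For actions of this form, neither the finiteness of the group nor characteristic zero can be dropped.

## 1 Introduction

Open/closed string topology, proposed by Sullivan [19], concerns the free loops in a manifold together with the paths ending on a collection of D-branes. Kaufmann [10] encoded its operations in a dg-PROP of arc graphs on brane labelled surfaces. His main theorem [10, Theorem 1] is an action of this PROP on Hochschild and bar complexes. Its input is a Frobenius algebra $A$ with an even pairing and no differential, and for each brane a Frobenius algebra $A_b$ with an algebra map $A\to A_b$. These have to satisfy an Euler condition $(E)$, and the correlators of non-polygonal regions use commutativity of $A$. For manifolds the theorem is applied to cohomology rings, so the operations are defined on a page of a spectral sequence.

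More is known in the closed sector. Commutativity is not needed there [11, 20, 22]. Wahl and Westerland [22] used the models of Lambrechts and Stanley [12] to let Sullivan diagrams act on $H^*(LM;\mathbb Q)$ for simply connected $M$. Their open sector is the algebra $A$ itself.

Modules appear as branes in [3] and in the work of Tradler and Zeinalian [21, §2.3], who describe an action of unmarked open/closed chord diagrams on cyclic cochains and a two-sided cobar complex. There the module variables are carried along at the ends of the intervals. Kaufmann's PROP also creates and joins brane ends, and it has brane labelled punctures. On the geometric side, Ramírez [18] constructed a topological quantum field theory with branes. Bianchi [2] constructed an open/closed theory for uncompactified moduli spaces and any Poincaré duality space $M$, with $M$ as its only brane.

We write $\mathcal Sull_d$ for Kaufmann's PROP with the determinant twist needed for a pairing of degree $d$. There is no twist for $d=0$. Our results are the following.

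**Theorem 1.** *Let $A$ be a dg symmetric Frobenius algebra of any dimension $d$ over any field. Let $(V_b)_{b\in\mathcal B}$ be any family of finite dimensional dg $A$-modules. Then the dg-PROP $\mathcal Sull_d$ acts on the normalized Hochschild cochains of $A$ with values in $A$ and in the bimodules $\operatorname{Hom}(V_b,V_c)$. Dually, the opposite PROP acts on the Hochschild chains $B(\circ)$ and the two-sided bar complexes $B(b,c)$. For the data of [10] the operations are given by the correlators of [10].*

The Euler condition turns out to hold automatically (Proposition 3.1). The freedom to use differentials, modules and noncommutative algebras is what lets us reach the actual homology of loop and path spaces. For maps $N_b\to M$, let $P(N_b,N_c)$ be the space of triples consisting of a point of $N_b$, a point of $N_c$ and a path between their images.

**Theorem 2.** *Let $M$ be a closed connected oriented smooth $d$-manifold with finite fundamental group. Let $N_b\to M$ be arbitrary continuous maps from closed oriented smooth manifolds of dimensions $n_b$. Then $A$ and the $V_b$ can be chosen over $\mathbb Q$ so that*
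$$H^i(B(\circ))\cong H^i(LM;\mathbb Q),\qquad H^i(B(b,c))\cong H^{i+n_c-d}(P(N_b,N_c);\mathbb Q).$$
*In particular, the homology of $\mathcal Sull_d$ acts on $H_*(LM;\mathbb Q)$ and the shifted groups $H_*(P(N_b,N_c);\mathbb Q)$.*

The hypotheses on the group and on the coefficients are needed.

**Theorem 3.** *(i) If $\pi_1M$ is infinite and one of the branes is a point, then no $A$ and $V_b$ satisfy the conclusion of Theorem 2.*

*(ii) Let $A$ be any dg symmetric Frobenius algebra of dimension $2$ over $\mathbb F_2$ with $H^*(A)\cong H^*(S^2;\mathbb F_2)$. Then the BV algebra given by Theorem 1 is not isomorphic to the Chas–Sullivan BV algebra of $S^2$.*

Part (ii) extends a result of Menichi [15], which is the case $A=H^*(S^2;\mathbb F_2)$, and it uses his computation.

The main step for Theorem 1 is to place $A$ and all the modules in one Frobenius category. Every correlator is then a value of a single open field theory, and the separate gluing cases of [10] reduce to one lemma. Open field theories were used in the closed sector in [11, 22], and our simplicial bookkeeping is in the spirit of [14]. Theorem 2 uses the skew group algebras of [1] and an equivariant, rational version of the Hodge theoretic models of [7, 8].

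Section 2 recalls the PROP, and Section 3 contains the algebra. The correlators are defined in Section 4, and Theorem 1 is proved in Section 5. Theorems 2 and 3 are proved in Section 6. We end with an outlook and an appendix on open field theories.

Complexes are cohomologically graded over a field $k$, and all reorderings follow the Koszul rule. Sections 2–5 hold equally for $\mathbb Z/2$-gradings.

## 2 Review of the open/closed Sullivan PROP

### 2.1 Windowed surfaces

Fix a set $\mathcal B$ of brane labels. A *windowed surface* is a compact oriented surface $F$ with disjoint *windows* in its boundary. A window is either a circle with a base point (*closed*) or an interval (*open*). The rest of the boundary is *free*. Free intervals are labelled by $\mathcal B$, and free circles by $\mathcal B\sqcup\{\varnothing\}$. Shrinking them to points gives the marked points and punctures of [10]. We do not number the punctures.

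The windows are divided into an ordered set of "in" windows and an ordered set of "out" windows. Each component of $F$ has an "out" window. The "in" windows carry the boundary orientation and the "out" windows the opposite one. A closed window has the color $\circ$. An open window has the color $(b,c)$ given by the labels at its start and its end. We glue only windows of equal color. In [10] the other gluings act by zero.

Let $W_{\rm in}$ be the union of the "in" windows. Put
$$\lambda(F)=\big(\det H_*(F,W_{\rm in};\mathbb Z)\big)^{\otimes d}\otimes k,$$
placed in degree $-d\,\chi(F,W_{\rm in})$. Suppose the "out" windows of $F$ are glued to the "in" windows of $F'$. The exact sequence of the triple $(F\cup F',F,W_{\rm in})$ then gives an associative isomorphism $\lambda(F)\otimes\lambda(F')\cong\lambda(F\cup F')$. This is the usual twist [5, 22].

### 2.2 Arc graphs

An *arc family* on $F$ is a finite set of disjoint arcs, each running from an "in" window to an "out" window, such that every "in" window is met. Arcs avoid the base points and the ends of the windows. We work up to homeomorphisms preserving all the data.

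Two arcs are *parallel* if they bound a rectangle together with two window segments that contain no base point. An *arc graph* is a family without parallel arcs. An "out" window met by no arc is *inactive*.

The arcs at a window are linearly ordered, starting from the base point if the window is closed. A *gap* is the segment of an "in" window between two consecutive arcs in this order. Let $G(\Gamma)$ be the set of gaps of $\Gamma$. The weights on $\Gamma$ with total $1$ at each "in" window form a product of simplices, and the positions of the gaps are coordinates on it.

For a finite set $E$, let $\operatorname{or}(E)$ be the top exterior power of $k^E$, placed in degree $-|E|$. Let $\iota_g$ be contraction with $g\in E$. The complex $\mathcal Sull_d$ is spanned by the lines $\lambda(F)\otimes\operatorname{or}(G(\Gamma))$ modulo homeomorphisms, where families with parallel arcs count as zero. Its differential is the sum of the deletions of arcs that are not alone on their "in" window, with the following sign rule.

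**(S)** *When an arc is deleted, apply $\iota_g$ for the gap $g$ after it, or $-\iota_g$ for the gap $g$ before it.*

If both gaps exist, they merge and the two prescriptions agree. For the $i$th arc of a single window, counted from $0$, this is the sign $(-1)^i$.

### 2.3 Dotted families and gluing

A *dotted family* $D$ is an arc family with finitely many *dots* on the "out" windows, away from the arcs, base points and ends. The $n_w$ dots on $w$ divide it into *slots* numbered $0,\dots,n_w$.

Suppose the "out" windows of $D$ are matched with the "in" windows of $D'$, and that $D'$ has $n_w+1$ arcs at each such $w$. We define $D\circ D'$ on $F\cup F'$ by continuing every arc in slot $j$ of $w$ along its own parallel copy of the $j$th arc of $D'$ at $w$. An arc of $D'$ whose slot is empty disappears. The dots and base points on the glued windows are forgotten. This composition is associative.

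Let $\Gamma$ be an arc family, and let $P=\bigsqcup P_w$ consist of a finite ordered set for each "out" window. A *dotting* $c$ of $\Gamma$ by $P$ is a weakly order preserving map from each $P_w$ to the arcs ending on $w$. To form $\Gamma_c$, replace an arc that receives $r$ elements by $r+1$ parallel copies, and put those elements as dots between the copies. Then
$$G(\Gamma_c)=G(\Gamma)\sqcup P,\qquad \operatorname{or}(G(\Gamma))\otimes\operatorname{or}(P)\cong\operatorname{or}(G(\Gamma_c)).\tag{1}$$
There is no dotting if $P_w\neq\emptyset$ for an inactive $w$.

The composition in $\mathcal Sull_d$ is
$$\Gamma\circ\Gamma'=\sum_c\Gamma_c\circ\Gamma',\tag{2}$$
where $c$ runs over the dottings of $\Gamma$ by $G(\Gamma')$ and the signs come from (1).

This is the cellular composition of [10, §6.3]. Indeed, for generic weights each gap of $\Gamma'$ meets the interior of a band of $\Gamma$, and the dottings list the ways in which this happens. In gap coordinates the gluing map has a triangular Jacobian with positive diagonal, which gives the orientation (1). The monoidal product is disjoint union.

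## 3 Algebraic structures

### 3.1 Frobenius algebras and branes

A *Frobenius algebra of dimension $d$* is a finite dimensional unital dg algebra $A$ with a chain map $\int\colon A\to k[-d]$ such that $\int ab$ is graded symmetric and nondegenerate. A *brane* is a finite dimensional right dg $A$-module $V_b$.

Put $V_b^\natural=\operatorname{Hom}_A(V_b,A)$. This is a left module, and evaluation $V_b^\natural\otimes V_b\to A$ is a bimodule map. Since $A$ is Frobenius, composing with $\int$ gives an isomorphism
$$V_b^\natural\cong\operatorname{Hom}_k(V_b,k)[-d].\tag{3}$$

In [10] one has $V_b=A_b$ for a map $r\colon A\to A_b$ of unital algebras, where $A_b$ is Frobenius. Let $r^\dagger$ be the adjoint of $r$. Then $A_b\cong V_b^\natural$ by $a\mapsto r^\dagger(a\,\cdot)$, and evaluation becomes $a\otimes a'\mapsto r^\dagger(aa')$.

### 3.2 The Euler condition

In this subsection the pairings are even, and we suppress super signs as in [10]. Let $f_j,f^j$ be dual bases of $A$, let $\Delta_i,\Delta^i$ be dual bases of $A_b$, and put $e=\sum f^jf_j$.

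**Proposition 3.1.** *Condition $(E)$ of [10] always holds. That is, for all $a,a'\in A_b$,*
$$\sum_i r^\dagger(a\Delta_i)\,r^\dagger(\Delta^ia')=e\,r^\dagger(aa').$$

*Proof.* We have $r^\dagger(u)=\sum_j\big(\int_b r(f_j)u\big)f^j$ and $\sum_i\big(\int_b u\Delta_i\big)\Delta^i=u$. So the left side equals $\sum_j f^j\,r^\dagger(r(f_j)aa')$. As $r^\dagger$ is $A$-linear, this is $\sum_jf^jf_j\,r^\dagger(aa')$. ∎

### 3.3 Bar complexes

Consider the simplicial complexes
$$X_n(\circ)=A\otimes A^{\otimes n},\qquad X_n(b,c)=V_b\otimes A^{\otimes n}\otimes V_c^\natural .$$
The faces multiply adjacent factors, cyclically in the first case, and the degeneracies insert $1$. For a color $x$ put
$$B(x)=\bigoplus_nB_n(x),\qquad B_n(x)=\operatorname{or}(\{1,\dots,n\})\otimes X_n(x)/(\text{degenerate elements}).$$
The differential is the internal one plus the alternating sum $\delta$ of the faces. The signs in $\delta$ follow (S), with slots in place of arcs and dots in place of gaps. Unlike [10], we normalize in the open sector as well. This does not change the homology.

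By (3), the complexes $\bigoplus_nB_n(x)^*$ are the normalized Hochschild cochains with values in $A$ and in $\operatorname{Hom}_k(V_b,V_c)$, shifted by $d$. These are the cochain complexes in Theorem 1.

### 3.4 The Frobenius category of a brane system

We write composition in categories from left to right. A *Frobenius category of dimension $d$* is a dg category $\mathcal C$ with finite dimensional morphism complexes and chain maps $\int\colon\mathcal C(x,x)\to k[-d]$. The pairing $\int fg$ on $\mathcal C(x,y)\otimes\mathcal C(y,x)$ is required to be graded symmetric and nondegenerate.

**Proposition 3.2.** *There is a Frobenius category of dimension $d$ with objects $\mathcal B\sqcup\{\varnothing\}$ and*
$$\mathcal C(\varnothing,\varnothing)=A,\qquad \mathcal C(b,\varnothing)=V_b,\qquad \mathcal C(\varnothing,b)=V_b^\natural .$$
*Its trace on $A$ is the given one. The module structures and the evaluation maps are compositions in $\mathcal C$.*

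*Proof.* Put $V_\varnothing=V_\varnothing^\natural=A$ and $\mathcal C_0(x,y)=V_x\otimes_AV_y^\natural$. Define
$$(v\otimes\varphi)(w\otimes\psi)=v\,\varphi(w)\otimes\psi,\qquad \int v\otimes\varphi=(-1)^{|v||\varphi|}\int\varphi(v).$$
The composition is well defined and associative because evaluation is a bimodule map. The trace is well defined and graded symmetric because the trace of $A$ is graded symmetric. For each $b\in\mathcal B$, adjoin a closed identity $1_b$ with $\int 1_b=0$.

The morphisms $f$ with $\int fg=0$ for all $g$ form a dg ideal. Let $\mathcal C$ be the quotient by it. The pairing on $\mathcal C$ is nondegenerate by construction. By (3), the ideal contains no nonzero morphism with source or target $\varnothing$. ∎

## 4 Correlators

### 4.1 Cutting along the arcs

Let $D$ be a dotted family on $F$. Thicken its arcs to bands, and let $\Sigma(D)$ be the closure of their complement. We make $\Sigma(D)$ an open cobordism in the sense of Appendix A as follows.

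- The *outputs* are the remaining pieces of the "in" windows.
- The *inputs* are small intervals on the "out" windows: one at each dot, one at each base point and one at each end of an open window.
- The free boundary of $F$ keeps its labels. All other boundary is free and labelled by $\varnothing$.

The surface $F$ deformation retracts onto $\Sigma(D)\cup W_{\rm in}$, since each band meets this set in three consecutive sides. By excision,
$$H_*(\Sigma(D),\text{outputs})\cong H_*(F,W_{\rm in}).$$
The open field theory of $\mathcal C$ therefore gives a chain map
$$Z(D)\colon\ \lambda(F)\otimes\bigotimes_{w\ \rm out}X_{n_w}(w)\longrightarrow\bigotimes_{v\ \rm in}X_{m_v}(v).$$
Here $m_v$ is the number of gaps at $v$, and a window stands for its color.

### 4.2 Gluing

**Lemma 4.1.** $Z(D\circ D')=Z(D)\,Z(D')$.

*Proof.* Glue $F$ to $F'$ so that the inputs of $\Sigma(D)$ match the outputs of $\Sigma(D')$. The $j$th band of $D'$ at $w$ then ends in slot $j$ of $w$. Continue the bands of $D$ in that slot through it.

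The surface $\Sigma(D\circ D')$ is the union of $\Sigma(D)\cup\Sigma(D')$ and the rectangles that are left over from the bands of $D'$. If a slot contains no arc, the whole band is left over, and it is attached along three consecutive sides. If the slot contains arcs, the two outer rectangles are attached along two consecutive sides and the inner ones along one side.

In each case a disc is attached along one interval of free boundary labelled by $\varnothing$, and the rest of its boundary is again free and labelled by $\varnothing$. This does not change the open cobordism up to homeomorphism. The inclusions into $F\cup F'$ respect the triples that define the isomorphisms of determinant lines. The claim now follows from Proposition A.1. ∎

### 4.3 Faces and degeneracies

**Lemma 4.2.**

*(a) Applying the face $d_i$ at an "in" window to $Z(D)$ amounts to deleting the $i$th arc there.*

*(b) Precomposing $Z(D)$ with $d_i$ at an "out" window amounts to adding a dot there so that the new $i$th slot contains no arc.*

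*(c) Suppose two consecutive arcs are parallel. If no dot lies between them, then $Z(D)$ puts $1$ into their gap. If exactly one dot lies between them, then $Z(D)$ copies the input at this dot into their gap.*

*Proof.* For a weakly order preserving map $\theta\colon[m]\to[n]$, let $D_\theta$ be the family of $m+1$ parallel arcs on the identity cylinder or strip whose $j$th arc ends in slot $\theta(j)$. Each component of $\Sigma(D_\theta)$ is a disc with one output, so it multiplies its inputs. Hence $Z(D_\theta)$ is the simplicial operator $\theta^*$.

Parts (a) and (b) follow by applying Lemma 4.1 to $D_\theta\circ D$ and $D\circ D_\theta$, with $\theta$ a coface. In (c) the rectangle between the arcs is a disc with one output and with no input or one input, respectively. ∎

## 5 The action

### 5.1 Definition

Let $\Gamma$ be an arc family. On the summand of $\bigotimes_wB(w)$ with bar degrees $n_w$, put $P_w=\{1,\dots,n_w\}$ and
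$$\rho(\Gamma)=\sum_c Z(\Gamma_c).\tag{4}$$
The sum runs over the dottings of $\Gamma$ by $P$, and the orientation lines are identified by (1).

By Lemma 4.2(c), a degenerate input gives a degenerate output. By the same lemma, all outputs are degenerate if $\Gamma$ has parallel arcs. Thus (4) defines a map of degree zero
$$\rho\colon\ \mathcal Sull_d\otimes\bigotimes_{w\ \rm out}B(w)\longrightarrow\bigotimes_{v\ \rm in}B(v).$$

### 5.2 The dg property

**Proposition 5.1.** *The map $\rho$ is a chain map.*

*Proof.* Each $Z(D)$ respects the internal differentials. It remains to show
$$\delta\rho(\Gamma)=\rho(\partial\Gamma)+(-1)^{|\Gamma|}\rho(\Gamma)\delta.$$

Suppose first that $n_w>0$ for some inactive window $w$. Then $\rho(\Gamma)$ and $\rho(\partial\Gamma)$ vanish on this summand. In $\rho(\Gamma)\delta$ the only terms that can survive are $d_0$ and $d_1$ at $w$, when $n_w=1$. By Lemma 4.2(b) they give the same dotted families, so they cancel.

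Now suppose that $n_w=0$ for all inactive $w$. By Lemma 4.2(a), $\delta\rho(\Gamma)$ is a sum over pairs $(c,f)$. Here $f$ is an arc of $\Gamma_c$ that is not alone on its "in" window, and the corresponding term is obtained by deleting $f$. Let $e$ be the arc of $\Gamma$ of which $f$ is a copy. There are three cases.

1. *The arc $e$ receives no dot.* Then $c$ is a dotting of $\Gamma\setminus e$, and every dotting of $\Gamma\setminus e$ occurs once. The gaps next to $f$ belong to $G(\Gamma)$, so (S) gives the same sign as in $\partial\Gamma$. These terms add up to $\rho(\partial\Gamma)$.

2. *The arc $e$ receives dots, and $f$ is alone in its slot, say slot $i$ of $w$.* Deleting $f$ empties this slot. By Lemma 4.2(b) the result is $Z(\Gamma_{c'})d_i$. The dotting $c'$ arises from $c$ by merging the two dots that bound the slot, or by removing the dot if there is only one. Every pair $(c',i)$ occurs once: to recover $c$, double the $i$th dot, or add a dot on the first or last arc at $w$ if $i$ is extremal. Rule (S) contracts a dot next to the slot, with the same sign as in $\delta$. Moving this contraction past the lines of $\Gamma$ gives $(-1)^{|\Gamma|}$. These terms add up to $(-1)^{|\Gamma|}\rho(\Gamma)\delta$.

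3. *The arc $e$ receives dots, and $f$ shares its slot with another arc.* Then $f$ is the last or the first copy of $e$. Suppose it is the last. Let $p$ be the dot before it, and let $e'$ be the arc of $\Gamma$ that follows $e$ on the "out" window. Move $p$ so that it becomes the first dot on $e'$, and let $f'$ be the first copy of $e'$. This pairs the terms with a last copy bijectively with the terms with a first copy. Deleting $f$ and deleting $f'$ give the same dotted family, in which $p$ lies between $e$ and $e'$. The signs are $-\iota_p$ and $\iota_p$, so the two terms cancel. ∎

### 5.3 Compatibility with composition

**Proposition 5.2.** $\rho(\Gamma\circ\Gamma')=\rho(\Gamma)\rho(\Gamma')$.

*Proof.* Fix the set $P$ of dots on the "out" windows of $\Gamma'$. By Lemma 4.1, the right side is
$$\sum Z(\Gamma_c\circ\Gamma'_{c'}),$$
where $c'$ is a dotting of $\Gamma'$ by $P$ and $c$ is a dotting of $\Gamma$ by $G(\Gamma')\sqcup P$. By (2), the left side is
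$$\sum Z\big((\Gamma_{c_0}\circ\Gamma')_{c''}\big),$$
where $c_0$ is a dotting of $\Gamma$ by $G(\Gamma')$ and $c''$ is a dotting of $\Gamma_{c_0}\circ\Gamma'$ by $P$.

An arc of $\Gamma_{c_0}\circ\Gamma'$ is a pair $(e',f)$, where $e'$ is an arc of $\Gamma'$ and $f$ is an arc of $\Gamma_{c_0}$ in the slot belonging to $e'$. On each "out" window these pairs are ordered lexicographically. So $c''$ amounts to a dotting $c'$ together with, for each $e'$, a weakly order preserving map from the dots on $e'$ to the arcs in its slot. These maps are exactly what is needed to extend $c_0$ to a dotting $c$.

This gives a bijection between the two sets of summands. Corresponding summands have the same dotted family, because on both sides each arc $(e',f)$ is split at the same dots. The signs agree as well. On both sides they come from identifying $\operatorname{or}(G(\Gamma))\otimes\operatorname{or}(G(\Gamma'))\otimes\operatorname{or}(P)$ with the orientation line of the disjoint union. ∎

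**Remark 5.3.** Both proofs are identities between dotted families. With $Z(D)$ replaced by composition with $D$, they give the Leibniz rule and associativity for (2). So the PROP axioms, with our signs, need no separate verification.

### 5.4 Proof of Theorem 1

A single arc on the cylinder or strip acts as the identity. Formula (4) respects disjoint unions and permutations of windows. By Propositions 5.1 and 5.2, $\rho$ is therefore an action of the opposite PROP on the complexes $B(x)$. Each $B_n(x)$ is finite dimensional, and $\rho(\Gamma)$ raises the total bar degree by $|G(\Gamma)|$. Hence the transposed maps give an action of $\mathcal Sull_d$ on the cochain complexes.

It remains to compare with [10]. Let $A$ be commutative with an even pairing, and let $V_b=A_b$. Turn all outputs into inputs by means of the pairings, and consider a component of $\Sigma(\Gamma_c)$.

A free interval labelled by $b$ lies between two inputs $a,a'\in A_b$, which compose to $r^\dagger(aa')$. A free circle labelled by $b$ can be joined by a cut to boundary labelled by $\varnothing$. It then contributes $\sum r^\dagger(\Delta_i\Delta^i)=r^\dagger(e_b)$, where $e_b$ is the Euler element of $A_b$.

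What remains is the open field theory of $A$ on the surface $S$ obtained by capping these circles. For commutative $A$, it multiplies all entries by $e^{1-\chi(S)}$ and integrates. A segment between non-parallel arcs on an "out" window carries no dot, which is the same as carrying $1$. These are the correlators of [10, §§5.1, 6.4]. ∎

### 5.5 Examples

The following operations can be read off from (4), up to the sign fixed by orienting the cell.

- The disc with one inactive closed window gives the functional $\int$ on $B_0(\circ)$. This is the unit of Hochschild cohomology.
- The pair of pants with one arc from each of its two "in" windows gives the cup product.
- The corresponding disc with three open windows gives the Yoneda product.
- The annulus with two arcs, which separate the two base points, gives Connes' operator $\mathsf B$. Its transpose is the BV operator $\Delta$.

## 6 Open/closed string topology

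### 6.1 An equivariant Frobenius model

We write $\Omega(Y)$ for the rational polynomial forms on a simplicial complex $Y$. For the trivial group, the existence of a Frobenius model is due to [12]. The small subalgebra and its nondegenerate quotient used below come from [7, 8].

**Proposition 6.1.** *Let $X$ be a simply connected closed oriented triangulated $d$-manifold, and let a finite group $G$ act by orientation preserving simplicial maps. There are equivariant quasi-isomorphisms of dg algebras*
$$\Omega(X)\supset S\longrightarrow A_X .$$
*Here $S$ is finite dimensional with $S^0=\mathbb Q$ and $S^1=0$, and $A_X$ is a Frobenius algebra of dimension $d$ with an invariant trace.*

*Proof.* Put $\Omega=\Omega(X)$ and $\langle x,y\rangle=\int_Xxy$.

*Step 1: the pairing is nondegenerate.* A nonzero form $x$ is nonzero on some top simplex. On this simplex choose $y$ with $xy=q\cdot\mathrm{vol}$ for a nonzero polynomial $q$. Let $t$ be the product of the barycentric coordinates. Then $qty$ extends by zero to $X$, and $\langle x,qty\rangle=\int q^2t\,\mathrm{vol}>0$.

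Choose a $G$-stable space $H$ of cocycles representing the cohomology, and put $K=H^\perp$. By Poincaré duality $\Omega=H\oplus K$. The subcomplex $K$ is acyclic and $G$-stable, and the pairing on it is nondegenerate. Let $\pi$ be the projection to $H$.

*Step 2: a self-adjoint contraction.* Let $y\in K$ be homogeneous with $dy\neq0$. The form $\beta(u,v)=\langle u,dv\rangle$ is symmetric up to sign, and there is a homogeneous $z\in K$ with $\beta(y,z)\ne0$. Let $C$ be spanned by $y$ if $\beta(y,y)\neq0$, and by $y$ and $z$ otherwise. Then $\beta$ is nondegenerate on $C$. Hence $C\oplus dC$ is an acyclic subcomplex, and the pairing on it is nondegenerate because $dC$ is isotropic and dual to $C$. Its orthogonal complement in $K$ is again acyclic and nondegenerate.

Every nonzero homogeneous element of $K$ is such a $y$ or such a $dy$. Since $K$ has countable dimension, we can repeat this splitting along a basis. This writes $K$ as an orthogonal direct sum of finite dimensional, acyclic, nondegenerate subcomplexes.

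Choose a contraction $h$ on each summand. Its adjoint, defined by $\langle h^*x,y\rangle=(-1)^{|x|}\langle x,hy\rangle$, is also a contraction. Replace $h$ by $(h+h^*)/2$, then by its average over $G$, and then by $hdh$. Extend it by zero on $H$. The result is equivariant and satisfies
$$dh+hd=1-\pi,\qquad h^2=0,\qquad \langle hx,y\rangle=(-1)^{|x|}\langle x,hy\rangle .$$

*Step 3: the model.* Put $S_1=H^{>0}$. For $n\ge2$ put
$$Q_n=\sum_{i+j=n}S_iS_j,\qquad S_n=Q_n+hQ_n,$$
and let $S=\mathbb Q+\sum_nS_n$. Since $H^1=0$, induction shows that $S_n$ lies in degrees at least $n+1$. So $S$ is finite dimensional, $S^0=\mathbb Q$ and $S^1=0$.

The space $S$ is stable under products, $G$, $h$ and $\pi$. It is stable under $d$ by induction on $n$, using the Leibniz rule and $dhq=q-\pi q-hdq$. Thus $h$ contracts both $S$ and $\Omega$ onto $H$, and $S\subset\Omega$ is a quasi-isomorphism.

The radical $O$ of the pairing on $S$ is a $G$-stable dg ideal contained in $K$. It is stable under $h$ by self-adjointness, so it is acyclic. Take $A_X=S/O$. ∎

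### 6.2 Proof of Theorem 2

Let $X$ be the universal cover of $M$, with a triangulation lifted from $M$, and let $G=\pi_1M$. Form the skew group algebras
$$\Lambda=S\rtimes G,\qquad A=A_X\rtimes G,\qquad \int ag=\begin{cases}\int_Xa,&g=1,\\0,&g\ne1.\end{cases}$$
Since $\int_X$ is invariant, $A$ is a Frobenius algebra of dimension $d$. In general it is not commutative. The map $\Lambda\to A$ is a quasi-isomorphism.

*The branes.* After a subdivision and a homotopy we may assume that $N_b\to M$ is simplicial. Put $\widetilde N_b=N_b\times_MX$. Then $W_b=\Omega(\widetilde N_b)$ is a right dg $\Lambda$-module whose cohomology is finite dimensional and lies in degrees $0,\dots,n_b$.

We build a resolution $R_b\to W_b$ degree by degree, using summands $E\otimes_{\mathbb Q[G]}\Lambda$ with $E$ a finite dimensional representation of $G$. At step $n$, add generators of degree $n$ to make the map onto in $H^n$ and injective in $H^{n+1}$. This can be done equivariantly, because $\Lambda^0=\mathbb Q[G]$ is semisimple. Since $\Lambda^1=0$, the new generators add nothing in degree $n+1$. So finitely many generators suffice at each step, and $R_b$ is finite dimensional in each degree.

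As $R_b$ is filtered by projective modules, $R_b\to R_b\otimes_\Lambda A$ is a quasi-isomorphism. In the target, take all elements of degree greater than $n_b$, together with a $G$-stable complement to the cocycles in degree $n_b$. These span an acyclic dg submodule. Let $V_b$ be the quotient by it. This is a finite dimensional dg $A$-module, and it is quasi-isomorphic to $W_b$ over $\Lambda$.

*The open sector.* Integration over $\widetilde N_c$ is $G$-invariant. By Poincaré duality and (3), $V_c^\natural\simeq W_c[n_c-d]$ as left $\Lambda$-modules. Therefore
$$B(b,c)\simeq W_b\otimes^{L}_\Lambda W_c\,[n_c-d]\simeq\big(W_b\otimes^L_{\Omega(X)}W_c\big)_G\,[n_c-d].$$

We now use the Eilenberg–Moore theorem [6]. For maps $Y\to X\leftarrow Y'$ of finite complexes with $X$ simply connected, it gives a natural isomorphism
$$\operatorname{Tor}^{\Omega(X)}(\Omega(Y),\Omega(Y'))\cong H^*(Y\times^h_XY';\mathbb Q).$$
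The space $\widetilde N_b\times_X^h\widetilde N_c$ is a principal $G$-cover of $N_b\times^h_MN_c=P(N_b,N_c)$. Taking coinvariants gives the formula for $H^*(B(b,c))$.

*The closed sector.* The complex $B(\circ)$ computes the derived tensor product of two copies of $\Omega(X)\rtimes G$ over its enveloping algebra, which is $(\Omega(X)\otimes\Omega(X))\rtimes(G\times G)$. As a module, $\Omega(X)\rtimes G$ is the space of forms on $X\times_MX\cong X\times G$. This space is the pullback of the cover $X\times X\to M\times M$ along the diagonal. The preceding argument, applied to $M\times M$ and two copies of the diagonal, gives
$$H^*(B(\circ))\cong H^*(M\times^h_{M\times M}M;\mathbb Q)=H^*(LM;\mathbb Q).$$

All these cohomology groups are bounded below and finite dimensional in each degree. The action of Theorem 1 therefore dualizes to homology. ∎

**Remark 6.2.** For simply connected $M$, the closed sector is the setting of [22], where the BV algebra is identified with that of Chas and Sullivan. For finite $G$, the Hochschild cohomology ring of the skew group algebra is identified with the loop homology ring in [1].

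### 6.3 Proof of Theorem 3

(i) For a point brane $b$, the space $P(N_b,N_b)$ is the based loop space. Its zeroth cohomology is the space of all functions $\pi_1M\to\mathbb Q$, which has uncountable dimension. The complex $B(b,b)$ has countable dimension.

(ii) Let the cocycle $x$ generate $H^2(A)$, and write $x^2=dy$. In a strictly unital minimal $A_\infty$-model of $A$, the product of $n$ copies of $x$ has degree $n+2$ and so vanishes. Hence there is a strictly unital $A_\infty$ quasi-isomorphism $\mathbb F_2[x]/(x^2)\to A$, and we may take its first two components to be $x\mapsto x$ and $(x,x)\mapsto y$.

The normalized Hochschild complex of $\mathbb F_2[x]/(x^2)$ has zero differential. It follows that $H^1(B(\circ))$ has the basis $1[x]$, and that $H^2(B(\circ))$ has the basis
$$x,\qquad z=1[x|x]+1[y].$$
We have $\mathsf Bx=1[x]$ and $\mathsf Bz=0$. We also have $\int x=1$, by nondegeneracy, and $\int z=0$, because $z$ has no component of bar degree zero. So $\int$ is the composite of $\mathsf B$ with the functional dual to $1[x]$. By Section 5.5, the unit lies in the image of $\Delta$.

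Menichi [15] showed that the Chas–Sullivan algebra of $S^2$ over $\mathbb F_2$ is $\mathbb F_2[a,u]/(a^2)$, with homological degrees $|a|=-2$ and $|u|=1$, and that $\Delta(au)=1+au^2$. Since $au$ spans the part of degree $-1$, the unit is not in the image of $\Delta$ there. ∎

## 7 Outlook

Theorem 2 depends on a choice of models. We have not proved that the higher operations on homology are independent of this choice. Nor have we compared them with operations defined by transversality, a question raised in [10].

Theorem 3 limits actions that come from a strict Frobenius algebra. It does not exclude actions on other complexes. For infinite fundamental groups or in positive characteristic, homotopy versions of Frobenius algebras such as those of [16, 17] are natural candidates.

## A Appendix: open field theories

An *open cobordism* is a compact oriented surface $\Sigma$ without closed components, with disjoint input and output intervals in its boundary. The components of the remaining boundary are labelled by objects of a Frobenius category $\mathcal C$ of dimension $d$. Outputs carry the boundary orientation and inputs the opposite one. An interval running from the label $x$ to the label $y$ is assigned the complex $\mathcal C(x,y)$. Let $\lambda(\Sigma)$ be the line of Section 2.1 for the pair $(\Sigma,\text{outputs})$.

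**Proposition A.1.** *There are chain maps*
$$Z(\Sigma)\colon\ \lambda(\Sigma)\otimes\bigotimes_{\rm inputs}\mathcal C(x,y)\longrightarrow\bigotimes_{\rm outputs}\mathcal C(x,y)$$
*that are invariant under homeomorphisms and compatible with disjoint union and with gluing. A disc with one output gives the composite of its inputs, or the identity morphism if it has no input.*

This is the standard open field theory of $\mathcal C$. See [13, Corollary 4.5] for one object, [5] for categories, and [4] and [22, §6.3] for the twist. We recall the construction, which works over any field.

Present $\Sigma$ as a thickened ribbon graph with a leg at each interval and a vertex in each component. Put the given morphisms on the input legs. Put the copairing dual to $\int fg$ on each internal edge and each output leg. At each vertex, integrate the cyclic product of the adjacent entries.

The trace has degree $-d$. The copairing has degree $d$, and it changes by $(-1)^d$ when its factors are exchanged. So the result depends on an ordering of the vertices and edges, and on directions of the edges, only through the $d$th power of the determinant of the cellular chains relative to the outputs. This line is $\lambda(\Sigma)$.

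The identity $\sum\big(\int f\Delta_i\big)\Delta^i=f$, for dual bases $\Delta_i,\Delta^i$, gives invariance under contracting an edge that is not a loop. Any two ribbon graphs for $\Sigma$ are related by such contractions and their inverses. Gluing joins an output leg to an input leg, which creates an internal edge carrying one copairing. This gives the compatibility with gluing.
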